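# Uniqueness in convex domains of every dimension: the logarithmic equation and Lane–Emden ground states

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded convex domain. We study
$$-\Delta u+\lambda u=u^p\qquad(\lambda\ge0,\ p>1\text{ subcritical})\tag{LE}$$
and its rescaled limit as $p\to1$ with $\lambda=2/(p-1)$,
$$-\Delta u=u\log u^2 .\tag{LS}$$
A *solution* is a positive function in $C^2(\Omega)\cap C(\overline\Omega)$ that vanishes on $\partial\Omega$. A *ground state* of (LE) is a solution attaining
$$S=\inf_{0\ne v\in H^1_0(\Omega)}\frac{Q(v)}{\|v\|_{p+1}^2},\qquad Q(v)=\int_\Omega|\nabla v|^2+\lambda v^2 .$$

Kawohl [K] and Dancer [D] conjectured that (LE) has only one solution in a convex domain. This conjecture is a main application of uniform a priori estimates. The planar bound of Kamburov and Sirakov [KS], extended by Dai and Wu [DW] to critical order systems, led to uniqueness for large $p$ in the plane [DGIP].

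**Previous results.** Uniqueness in balls is classical [GNN, Kw].

- For $n=2$ and $\lambda=0$, Lin [L] proved that the ground state is unique and power concave. The planar conjecture with $\lambda=0$ was recently settled in [CLPZZ] and [BCDT]. These proofs use nodal lines and winding numbers, and the conjecture remains open for $n\ge3$.
- For $n\ge3$, the uniqueness results I know beyond balls are perturbative, even for ground states. For example, they require $p$ to be close to $1$ [DGP, GMS] or to the critical exponent [G], with a threshold that depends on the domain.
- A power concave solution of (LE) exists [LV, GMS], and so does a log-concave solution of (LS) [GMS]. In general they were not known to be ground states.

Gallo, Mosconi and Squassina [GMS] list as open the uniqueness for (LS), even among ground states. They also leave open the uniqueness of ground states of (LE) for $p$ near $1$ independently of $\lambda$. We settle both questions in every dimension.

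**Theorem 1.** *In every bounded convex domain $\Omega\subset\mathbb R^n$, equation (LS) has exactly one solution. It satisfies $D^2\log u\le-I$.*

**Theorem 2.** *Let $\Omega\subset\mathbb R^n$ be any bounded convex domain, let $\lambda\ge0$, and let*
$$1<p\le p_n:=1+\frac{2}{5n+20}.$$
*Then (LE) has exactly one ground state. It is nondegenerate, and $D^2\big(u^{-(p-1)/2}\big)>0$.*

Theorem 1 concerns all solutions and assumes no symmetry, smoothness or energy bound. In Theorem 2 the range of $p$ depends neither on $\Omega$ nor on $\lambda$. For large $n$ it is about one tenth of the subcritical range $1<p<1+\frac4{n-2}$.

I do not prove the full conjecture for (LE). Larger exponents and solutions of higher energy remain open.

**Method.** Theorem 1 follows from a Bregman divergence that is a subsolution, in the spirit of Bakry and Émery [BE]. The logarithmic solution carries a nonnegative divergence-free tensor. We use this tensor in an Alexandrov–Bakelman–Pucci argument (compare [C]) to show that low energy solutions of (LE) are power concave. A universal convexity estimate and a second variation identity then give nondegeneracy.

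Comparing solutions at points of equal gradient is familiar from concavity theory [Ko, ALL], and from the Gálvez–Mira method used in [BCDT, CLPZZ]. Continuation in $p$ follows Lin.

## 2. Standard facts

Call $\Omega$ *regular* if $\partial\Omega$ is smooth with positive principal curvatures. For matrices put $\langle A,B\rangle=\operatorname{tr}(A^TB)$.

**(F1)** Solutions lie in $H^2\cap H^1_0\cap W^{1,\infty}$, by [Gr, Theorem 3.2.1.2] and barriers. The function
$$\Theta(x)=\sup_{z\in\Omega}\,(x-z)\cdot\nabla u(x)\ge0$$
lies in $H^1_0\cap L^\infty$, because the trace of $\nabla u$ is a nonpositive multiple of the outer normal.

**(F2)** The strong maximum principle and Hopf's lemma hold for both equations; see [V] for (LS). On a regular domain, solutions are in $C^2(\overline\Omega)$, and for some $c>0$
$$-D^2u+u^{-1}\nabla u\otimes\nabla u\ge cI\quad\text{near }\partial\Omega .$$
Indeed, on $\partial\Omega$ we have $\nabla u\ne0$, and $-D^2u$ is positive on tangent vectors. This inequality is stable under small $C^2(\overline\Omega)$ perturbations that vanish on $\partial\Omega$.

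**(F3)** [GMS, Theorem 1.1] In every bounded convex domain, (LS) has a solution with $D^2\log u<0$.

**(F4)** [KL] Let $U$ be a convex solution of $\Delta U=\mathcal F(U,\nabla U)>0$ in a domain, with $\mathcal F$ smooth and $\partial_U^2(1/\mathcal F)\ge0$ along the solution. Then $D^2U$ has constant rank.

## 3. Proof of Theorem 1

Existence is (F3). If $u$ solves (LS), then $\Psi=-\log u^2$ satisfies
$$\Delta\Psi=\tfrac12|\nabla\Psi|^2-2\Psi .\tag{1}$$

**Step 1: a uniformly convex model.** Take a regular domain $K$ with $\overline\Omega\subset K\subset\Omega+B_\varepsilon$. By (F3), equation (1) has a solution $W$ on $K$ with $D^2W>0$ and $W\to\infty$ at $\partial K$.

By (F2), the least eigenvalue of $D^2W$ tends to infinity at $\partial K$. It therefore attains its minimum $b>0$ at an interior point, with a unit eigenvector $e$. At that point
$$0\le\Delta W_{ee}=|\nabla W_e|^2+\nabla W\cdot\nabla W_{ee}-2W_{ee}=b^2-2b .$$
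Thus $D^2W\ge2I$. Moreover, $\nabla W:K\to\mathbb R^n$ is a diffeomorphism.

**Step 2: a subsolution.** Let $u$ be any solution on $\Omega$. Put $y=\nabla\Psi(x)$ and define $z(x)\in K$ by $\nabla W(z)=y$. With $A=D^2\Psi(x)$ and $B=D^2W(z)$, we have $Dz=B^{-1}A$. Set
$$P(x)=W(x)-W(z)-y\cdot(x-z).$$
Since $D^2W\ge2I$,
$$0\le P\le\tfrac14|\nabla W(x)-y|^2 .$$
Differentiation gives
$$\nabla P=A(z-x)+\nabla W(x)-y,$$
$$\Delta P=(z-x)\cdot\nabla\Delta\Psi+\operatorname{tr}(AB^{-1}A)-2\operatorname{tr}A+\Delta W(x).$$
Now use $\nabla\Delta\Psi=Ay-2y$, and equation (1) for $W$ at both $x$ and $z$. The result is
$$\Delta P-y\cdot\nabla P=\langle B(Dz-I),Dz-I\rangle+\tfrac12|\nabla W(x)-y|^2-2P .$$
Consequently
$$\operatorname{div}(u^2\nabla P)\ge2u^2|Dz-I|^2 .\tag{2}$$

**Step 3: the boundary.** Let $\zeta\ge0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Test (2) with $\zeta(u/\delta)$ and integrate by parts twice. With $L_\delta=\{\delta<u<2\delta\}$, we get
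$$\int\zeta(u/\delta)\,u^2|Dz-I|^2\le C\int_{L_\delta}P\,\big(|\nabla u|^2+u|\Delta u|\big).$$
Since $y=-2\nabla u/u$ and $z\in\Omega+B_\varepsilon$,
$$P\le\frac2u\big(\Theta+\varepsilon|\nabla u|\big)+C_K .$$
Let $G=\min\{1,(2-u/\delta)_+\}$. Integrating $\Delta u$ against $1-G$ and against $\Theta G\in H^1_0$ gives
$$\frac1\delta\int_{L_\delta}|\nabla u|^2\le\|\Delta u\|_1,\qquad
\frac1\delta\int_{L_\delta}\Theta|\nabla u|^2=\int G\,(\nabla\Theta\cdot\nabla u+\Theta\Delta u)\xrightarrow[\delta\to0]{}0 .$$
The terms containing $C_K$ or $u|\Delta u|$ also tend to zero. Hence
$$\int_\Omega u^2|Dz-I|^2\le C\varepsilon\,\|\nabla u\|_\infty\|\Delta u\|_1 ,\tag{3}$$
with $C$ independent of $K$.

**Step 4: conclusion.** Take $\varepsilon_j\to0$, with corresponding $W_j$ and $z_j$. The maps $z_j$ are bounded. By (3) and Poincaré's inequality, a subsequence converges almost everywhere to $x+a$ for a constant vector $a$. Then $\Omega+a\subset\overline\Omega$, so $a=0$.

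Apply this to two solutions $u,\tilde u$, using the same models $W_j$. Since $D^2W_j\ge2I$,
$$\big(\nabla\Psi(x)-\nabla\tilde\Psi(x')\big)\cdot\big(z_j(x)-\tilde z_j(x')\big)\ge2|z_j(x)-\tilde z_j(x')|^2 .$$
In the limit, and by continuity,
$$\big(\nabla\Psi(x)-\nabla\tilde\Psi(x')\big)\cdot(x-x')\ge2|x-x'|^2\qquad(x,x'\in\Omega).$$
Letting $x'\to x$ from every direction gives $\nabla\Psi=\nabla\tilde\Psi$, and then $D^2\Psi\ge2I$. Finally, (1) gives $\Psi=\tilde\Psi$. ∎

## 4. Solutions of low energy are power concave

In Sections 4–6, $\Omega$ is regular and $u$ solves (LE). Put
$$\beta=\frac{p-1}2,\qquad N=\frac{2(p+1)}{p-1},\qquad\omega=\beta\lambda,\qquad U=\sqrt{\frac N{2\beta}}\;u^{-\beta},\qquad y=\nabla U .$$
Then (LE) becomes
$$\mathcal R(U):=U\Delta U-\tfrac N2(1+|y|^2)+\omega U^2=0 .\tag{4}$$
Its linearization is
$$\mathcal L\phi=U\Delta\phi-Ny\cdot\nabla\phi+(\Delta U+2\omega U)\phi .$$
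It is related to the linearization of (LE) by
$$(-\Delta+\lambda-pu^{p-1})(uf)=-uU^{-2}\mathcal L(Uf).\tag{5}$$
Every solution satisfies $\int u^{p+1}\ge S^{N/2}$, with equality exactly for ground states.

**Proposition 3.** *If $p\le1+\frac1{2n}$ and $\int u^{p+1}\le1.06\,S^{N/2}$, then $U$ is convex.*

The *contact set* of a function consists of the points whose tangent plane lies below the whole graph. Let $\Gamma$ be the contact set of $U$. We show that $\Gamma$ carries almost the ground state energy, while its complement, if nonempty, carries a definite amount.

**Lemma 4.** *If $p\le1+\frac1{2n}$, then $\int_\Gamma u^{p+1}\ge e^{-1/24}S^{N/2}$.*

*Proof.* **The model.** Minimize
$$\log Q(v)-\frac2N\int v^2\log v^2\qquad\text{over }v\in H^1_0(\Omega),\ \|v\|_2=1 .$$
The logarithmic Sobolev inequality gives $\int v^2\log v^2\le\frac n2\log Q(v)+C$. Since $N>n$, a minimizer $w\ge0$ exists. It solves
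$$-\Delta w=\tfrac\kappa2w\log w^2+\text{const}\cdot w,\qquad\kappa=4Q(w)/N .$$
By elliptic regularity and (F2), $w$ is positive and lies in $C^2(\overline\Omega)$. A multiple of a dilate of $w$ solves (LS). So Theorem 1 shows that $W=-\log w^2$ satisfies
$$\Delta W=\tfrac12|\nabla W|^2-\kappa W+\text{const},\qquad B:=D^2W\ge\kappa I .$$
Differentiating this equation shows that the nonnegative tensor
$$\mathcal T=w^2(B-\kappa I)=2\nabla w\otimes\nabla w-2wD^2w-\kappa w^2I$$
is divergence free. Write $\mathbb E$ for integration against the probability measure $w^2dz$.

**The contact map.** Let $\Psi=-\log u^2$, let $\Psi^*$ be its Legendre transform, and let $\Psi^*_\epsilon$ be a mollification of $\Psi^*$. The map $x_\epsilon(z)=\nabla\Psi^*_\epsilon(\nabla W(z))$ takes values in $\overline\Omega$.

On $\partial\Omega$ we have $\mathcal T\nu=2|\nabla w|^2\nu$. Convexity of $\Omega$ therefore gives, as $\delta\to0$,
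$$\int_{\{w>\delta\}}\langle\mathcal T,Dx_\epsilon-I\rangle=\int_{\{w=\delta\}}(x_\epsilon-z)\cdot\mathcal T\nu\le o(1).$$
Also $\langle\mathcal T,Dx_\epsilon\rangle=w^2\operatorname{tr}\big(B(B-\kappa I)D^2\Psi_\epsilon^*\big)\ge0$. Fatou's lemma yields
$$\mathbb E\langle B-\kappa I,J-I\rangle\le0,\qquad J:=B^{1/2}\,D^2\Psi^*(\nabla W)\,B^{1/2},\tag{6}$$
where $D^2\Psi^*$ is the Alexandrov Hessian.

For almost every $z$, the point $x(z)=\nabla\Psi^*(\nabla W(z))$ lies in the contact set of $\Psi$, and
$$\nabla\Psi(x)=\nabla W(z),\qquad D^2\Psi(x)=B^{1/2}J^{-1}B^{1/2}.$$
Since $U$ is an increasing convex function of $\Psi$, we have $x(z)\in\Gamma$. The map $z\mapsto x(z)$ is injective, so the area formula gives
$$\int_\Gamma u^{p+1}\ge\int_\Omega u(x(z))^{p+1}\det J\,dz .\tag{7}$$

From $J+J^{-1}\ge2I$ and (6) we get $\mathbb E\langle B-\kappa I,J^{-1}-I\rangle\ge0$. Here
$$\langle B,J^{-1}\rangle=\Delta\Psi(x)=\tfrac12|\nabla W|^2+2u(x)^{p-1}-2\lambda,$$
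and $\mathbb E\Delta W=\mathbb E|\nabla W|^2=4\int|\nabla w|^2$. By the choice of $\kappa$,
$$\mathbb E\Big[\tfrac2\kappa u(x)^{p-1}-\operatorname{tr}J^{-1}\Big]\ge\alpha:=\tfrac N2-n .$$

Let $k$ be $1/\alpha$ times the positive part of the bracket, so that $\mathbb Ek\ge1$. Where $k>0$, the weighted arithmetic–geometric mean inequality gives
$$\frac{u(x)^{p-1}}{Q(w)}=\frac{\alpha k+\operatorname{tr}J^{-1}}{\alpha+n}\ge\Big(\frac{k^\alpha}{\det J}\Big)^{2/N}.$$
By (7) and Hölder's inequality, with primes denoting conjugate exponents,
$$\int_\Gamma u^{p+1}\ge Q(w)^{N/2}\int k^\alpha dz\ge Q(w)^{N/2}\,\|w^2\|_{\alpha'}^{-\alpha}.$$

**Comparison with $S$.** Using $w$ as a test function gives
$$S^{N/2}\le Q(w)^{N/2}\,\|w^2\|_{(N/2)'}^{-N/2}.$$
Put $\varphi(t)=\log\int e^{-tW}$, $t_0=(N/2)'$ and $t_1=\alpha'>t_0$. The last two inequalities imply
$$\log\frac{S^{N/2}}{\int_\Gamma u^{p+1}}\le\frac{\varphi(t_1)}{t_1-1}-\frac{\varphi(t_0)}{t_0-1}.$$
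The function $\varphi(t)+n\log t$ vanishes at $t=1$. It is concave, by Prékopa's theorem applied to $tW(z/t)$, as in [FMW]. Also $\frac{\log t}{t-1}$ is $\frac12$-Lipschitz on $(1,\infty)$. The right side is therefore at most
$$\frac n2(t_1-t_0)=\frac{n^2}{2(\alpha-1)(N/2-1)}\le\frac1{24},$$
because $N/2-1\ge4n$ and $\alpha-1\ge3n$. ∎

**Lemma 5.** *If $\Gamma\ne\Omega$, then $\int_{\Omega\setminus\Gamma}u^{p+1}\ge p^{-N/2}S^{N/2}$.*

*Proof.* The function
$$\phi(x)=\max_{z\in\Omega}\big[U(x)+\nabla U(x)\cdot(z-x)-U(z)\big]\ge0$$
is locally semiconvex and vanishes exactly on $\Gamma$.

Fix $x_0$ and a maximizer $z_0$, so that $\nabla U(z_0)=\nabla U(x_0)$. Put $\rho=U(z_0)/U(x_0)$. Substituting $z=z_0+\rho(x-x_0)$ in the bracket gives a smooth function $\tilde\phi$ that touches $\phi$ from below at $x_0$.

Write (4) as $\Delta U=\mathcal F(U,y)=\frac{N(1+|y|^2)}{2U}-\omega U$. At $x_0$,
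$$\nabla\tilde\phi=D^2U\,(z_0-x_0),\qquad\Delta\tilde\phi=(z_0-x_0)\cdot\nabla\Delta U+(2\rho-1)\Delta U-\rho^2\Delta U(z_0).$$
Since $y\cdot(z_0-x_0)-\phi=(\rho-1)U$, it follows that
$$U^{-1}\mathcal L\tilde\phi=(\rho-1)U\mathcal F_U+(2\rho-1)\mathcal F(U,y)-\rho^2\mathcal F(\rho U,y)=\omega U(\rho-1)^2(\rho+2)\ge0 .$$
Thus $\mathcal L\phi\ge0$ almost everywhere, and by semiconvexity also in distributions.

By (5), the function $\chi=u\phi/U$ satisfies $-\Delta\chi+\lambda\chi\le pu^{p-1}\chi$. Moreover $0\le\chi\le u+\beta\Theta$, which tends to $0$ at $\partial\Omega$. Testing with $(\chi-\epsilon)_+$ and letting $\epsilon\to0$, we obtain
$$S\|\chi\|_{p+1}^2\le p\int u^{p-1}\chi^2\le p\Big(\int_{\Omega\setminus\Gamma}u^{p+1}\Big)^{2/N}\|\chi\|_{p+1}^2 .$$
Since $\chi\not\equiv0$, the lemma follows. ∎

*Proof of Proposition 3.* We have $p^{N/2}=p\cdot p^{2/(p-1)}\le\frac54e^2$. If $\Gamma\ne\Omega$, the two lemmas give
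$$\int u^{p+1}\ge\big(e^{-1/24}+\tfrac45e^{-2}\big)S^{N/2}>1.06\,S^{N/2}.$$
Hence $\Gamma=\Omega$, and $U$ is convex. ∎

## 5. A universal convexity estimate

**Proposition 6.** *If $U$ is convex, then $UD^2U\ge\frac1{15}I$.*

*Proof.* **Strict convexity.** Put $\Lambda=\Delta U\ge0$. Applying $\Delta$ to (4) and using $|D^2U|\le\Lambda$ gives
$$U\Delta\Lambda\le(N-2)\,y\cdot\nabla\Lambda+(N-1)\Lambda^2 .$$
By (F2) and the strong maximum principle, $\Lambda>0$. The function $1/\mathcal F$ is convex in $U$ where it is positive. So (F4) and (F2) give $D^2U>0$.

**Sweeping.** Put
$$r=\frac{\min U}{U}\in(0,1],\qquad b=\frac1{12}-\frac r{60}\ge\frac1{15},$$
and consider the matrices
$$UD^2U-t\big(bI+\tfrac15\,y\otimes y\big),\qquad0\le t\le1 .$$
They are positive definite for $t=0$. By (F2) they are positive definite near $\partial\Omega$, uniformly in $t$. Suppose that at a first value $t\in(0,1]$ there is a null vector $e_1$ at an interior point $x_0$. We derive a contradiction.

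The rescaling $U\mapsto U(\ell\,\cdot)/\ell$, $\omega\mapsto\ell^2\omega$ lets us assume $U(x_0)=1$. Put $s=|y(x_0)|^2$. Integrating $UU''\ge t/15$ along the segment from the minimum point of $U$ to $x_0$ gives
$$s\ge\frac{2t}{15}\log\frac1r .\tag{8}$$

Write
$$\gamma=t/5,\qquad g=tb,\qquad\dot g=U\frac{dg}{dU}=\frac{tr}{60},\qquad h=N/2,\qquad c=h-\gamma .$$
Note that $4\dot g\le g$. Let $Z=U^{1-\gamma}/(1-\gamma)$ and $k=gU^{-1-\gamma}$, and regard $U$ and $k$ as functions of $Z$. Then $\mathcal C=D^2Z-kI\ge0$ and $\mathcal C(x_0)e_1=0$. Furthermore
$$\Delta Z=G(Z,\nabla Z):=cU^{\gamma-1}|\nabla Z|^2+hU^{-1-\gamma}-\omega U^{1-\gamma}.$$
Since $d/dZ=U^\gamma\,d/dU$, at $x_0$ we have
$$G=cs+h-\omega,\qquad G_Z=-(1-\gamma)(cs+\omega)-(1+\gamma)h,\qquad G_{ZZ}=2(1-\gamma)^2cs+2(1+\gamma)h,$$
$$k'=\dot g-(1+\gamma)g,\qquad k''=2(1+\gamma)g-(4+\gamma)\dot g .$$
Using $\nabla Z_1=ge_1$ and $\nabla Z_{11}=k'y$ at $x_0$, we find
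$$\Delta\mathcal C_{11}=\big(G_{ZZ}-4(1-\gamma)cg\big)y_1^2+G_Zg+2cg^2+(2cs-G)k'-k''s .$$

Let $v=e_1+\mu(x-x_0)$ with $\mu=(1-\gamma)y_1(x_0)$. The function $v\cdot\mathcal Cv$ has a minimum at $x_0$, so its Laplacian there is nonnegative:
$$0\le\Delta\mathcal C_{11}+4\mu(G_Z+2cg-k')y_1+2\mu^2(G-ng)=A_0+A_1y_1^2 .$$
Substitution, together with $4\dot g\le g$ and $n\ge2$, gives
$$\begin{aligned}
A_0&=2cg^2-h\dot g-(2g-\dot g)(cs+\omega)-k''s\\
&\le h\big[2g^2-\dot g-(2g-\dot g)s\big]-gs,\\[2pt]
A_1&=h\big[6\gamma^2-2\gamma+4(1-\gamma)g\big]+(1-\gamma)\big[(4-2n(1-\gamma))g-4\dot g\big]-6(1-\gamma)^2\omega\\
&\le ht\big(\tfrac{16}5b-\tfrac4{25}\big)+g .
\end{aligned}$$
The last bound is positive, and $y_1^2\le s$. Also $\frac4{25}-\frac65b-\frac r{60}\ge\frac3{50}$. Using (8) and $2b^2\le b/6$, we obtain
$$0\le2tb^2-\frac r{60}-\frac{3s}{50}\le t\Big[\frac1{72}-\frac{7r}{360}-\frac1{125}\log\frac1r\Big].$$
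The maximum of the bracket over $r>0$ is $\frac1{72}-\frac1{125}\big(1+\log\frac{175}{72}\big)<0$. This contradiction proves positivity at $t=1$. ∎

## 6. Nondegeneracy

Let $1=\mu_1<\mu_2\le\cdots$ be the Dirichlet eigenvalues of
$$-\Delta\chi+\lambda\chi=\mu\,u^{p-1}\chi .$$
Call $u$ *admissible* if $U$ is convex and $\mu_2\ge p$. The second condition says that $u$ has Morse index one. It holds at every local minimizer of the quotient defining $S$.

Put $d\pi=U^{-N}dx$, which is a constant multiple of $u^{p+1}dx$. By (5), the condition $\mu_2\ge p$ is equivalent to the Poincaré inequality
$$\mathcal S(f):=\int\big(U^2|\nabla f|^2-Nf^2\big)\,d\pi\ge0\qquad\text{if }uf\in H^1_0,\ \int f\,d\pi=0 .\tag{9}$$

**Proposition 7.** *Let $p\le p_n$ and let $u$ be admissible. Let $\chi=uf$ be an eigenfunction for $\mu_2$, and put $\epsilon=N(\mu_2-p)/(p-1)\ge0$. There are a vector field $\xi$ and a function $\theta$, both in $C^1(\overline\Omega)$, such that $\xi=0$ on $\partial\Omega$ and*
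$$\chi=-\beta\,\xi\cdot\nabla u-\theta u,\qquad\int(|D\xi|^2+\theta^2)\,d\pi\le C(n,p)(\epsilon+\epsilon^2)\int f^2d\pi .\tag{10}$$
*In particular $\mu_2>p$, so $u$ is nondegenerate.*

*Proof.* **Step 1: choice of $\xi$.** Put $B=D^2U$ and $\phi=Uf$. For $a\in\mathbb R^n$ define
$$\eta=(I+UB)^{-1}(\nabla\phi-Ba),\qquad\xi=a+U\eta,\qquad\theta=\frac{y\cdot\xi}U-f .$$
The first identity in (10) then holds, and
$$\eta=\nabla\phi-B\xi .\tag{11}$$

We check regularity at the boundary. Schauder estimates give $u,\chi\in C^3(\overline\Omega)$, so $f\in C^2(\overline\Omega)$. With $\sigma=\xi\cdot\nabla u/u$, the pair $(\xi,\sigma)$ solves
$$\Big(\frac u{\beta U^2}I-D^2u\Big)\xi+(1+\beta)\sigma\nabla u=\frac u\beta\Big(\nabla f+\frac a{U^2}\Big)-f\nabla u,\qquad\nabla u\cdot\xi-u\sigma=0 .$$
Since $u/U^2$ is a multiple of $u^p$, this linear system has $C^1(\overline\Omega)$ coefficients. It is invertible in $\Omega$. By positive curvature it is also invertible on $\partial\Omega$, where it gives $\xi=0$. Hence $\xi$ and $\theta=-\beta\sigma-f$ lie in $C^1(\overline\Omega)$, and $\eta$ is bounded.

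The matrix $\int(I+UB)^{-1}B\,d\pi$ is positive definite. We can therefore choose $a$ so that $\int\eta\,d\pi=0$. Put
$$Y=D\xi,\qquad T=Y-\theta I,\qquad\tau=\operatorname{tr}T,\qquad H=U\,D\eta=Y-\eta\otimes y,\qquad m=N-n .$$
By (11), the matrix $UBT+H$ is symmetric, and $\nabla(\theta U)=Y^Ty-\eta$.

Below, integrals are limits of integrals over $\{u>\delta\}$. For a vector field $X=O(U/u)$, the flux of $U^{1-N}X$ through $\{u=\delta\}$ is $O(\delta)$. Therefore
$$\int U\operatorname{div}X\,d\pi=(N-1)\int y\cdot X\,d\pi .\tag{12}$$
Applying (9) to the components of $\eta$ gives
$$\int|H|^2d\pi\ge N\int|\eta|^2d\pi .\tag{13}$$
Next, $|Y|^2=|H|^2+Uy\cdot\nabla|\eta|^2+|\eta|^2|y|^2$. Using (12) with $X=|\eta|^2y$, together with (4) and (13), we get
$$\int|Y|^2d\pi\ge\frac N2\int(1+|y|^2)|\eta|^2d\pi .\tag{14}$$

**Step 2: the second variation.** The energy of (LE) is a positive multiple of
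$$\mathcal J(U)=\int U^{-N}\Big[\tfrac{N-2}2(|\nabla U|^2-1)+\omega U^2\Big]dx=\int U^{-N}\big(1+\mathcal R(U)\big)\,dx .$$
The two integrands differ by $\operatorname{div}(U^{1-N}\nabla U)$.

For small $t$ define $U_t(x+t\xi)=(1+t\theta)U(x)$. The corresponding functions $u_t$ satisfy $u_t=u+t\chi/\beta+o(t)$ in $H^1_0$. Since $u$ is a critical point,
$$\mathcal J(U_t)=\mathcal J(U)+\tfrac{N-2}2\,\mathcal S(f)\,t^2+o(t^2).$$

We compute this coefficient again from the second expression for $\mathcal J$, pulled back by $x\mapsto x+t\xi$. This is legitimate because the Taylor coefficients of the pulled-back flux through $\{u=\delta\}$ are $O(\delta)$.

The measure $U_t^{-N}dx$ pulls back to $d\pi$ multiplied by
$$(1+t\theta)^{-N}\det(I+tY)=1+t(\tau-m\theta)+\tfrac{t^2}2\big(q-\operatorname{tr}T^2\big)+\cdots,$$
where
$$q=\tau^2-2(m+1)\theta\tau+m(m+1)\theta^2 .$$
At the point $x+t\xi$, the gradient of $U_t$ is
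$$y_t=y-t(I+tY^T)^{-1}\eta,$$
and its Laplacian is $\operatorname{tr}\big(Dy_t\,(I+tY)^{-1}\big)$. Hence $\mathcal R(U_t)=tR_1+t^2R_2+\cdots$, with
$$R_1=-U\operatorname{tr}(BT)-U\operatorname{div}\eta+Ny\cdot\eta+2\omega U^2\theta,$$
$$R_2=\langle UBT+H,T\rangle+\theta U\operatorname{tr}(BT)+U\operatorname{div}(Y^T\eta)-Ny\cdot Y^T\eta-\tfrac N2|\eta|^2+\omega U^2\theta^2 .$$
The first term of $R_2$ uses the symmetry of $UBT+H$. By (5) we also have $R_1=-\mathcal L\phi=\epsilon f$ and $\mathcal S(f)=\epsilon\int f^2d\pi$.

Eliminate $U\operatorname{tr}(BT)$ from $R_2$ using the formula for $R_1$. Then apply (12) to $\theta\eta$ and to $Y^T\eta$. This gives
$$\int R_2\,d\pi=\int\Big[\langle UBT+H,T\rangle-\tfrac{N+2}2|\eta|^2+\eta\cdot(Y^T-Y)y+3\omega U^2\theta^2-\epsilon f\theta\Big]d\pi .$$
Comparing the two coefficients of $t^2$ yields
$$\epsilon\int\Big[(N-2)f^2-2f\big(\tau-(m+1)\theta\big)\Big]d\pi=\int\mathcal E\,d\pi,\tag{15}$$
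where
$$\mathcal E=2\langle UBT,T\rangle+2\langle H,T\rangle-\operatorname{tr}T^2-(N+2)|\eta|^2+2\eta\cdot(Y^T-Y)y+6\omega U^2\theta^2+q .$$

**Step 3: coercivity.** Since $H-T=\theta I-\eta\otimes y$,
$$2\langle H,T\rangle-\operatorname{tr}T^2=|H|^2+\tfrac12|Y^T-Y|^2-n\theta^2+2\theta\,\eta\cdot y-|\eta|^2|y|^2 .$$
Completing squares gives
$$\tfrac12|Y^T-Y|^2+2\eta\cdot(Y^T-Y)y\ge(\eta\cdot y)^2-|\eta|^2|y|^2,\qquad(\eta\cdot y)^2+2\theta\,\eta\cdot y\ge-\theta^2 .$$
By Proposition 6 and (13),
$$\int\mathcal E\,d\pi\ge\int\Big[\tfrac2{15}|T|^2-2(1+|y|^2)|\eta|^2-(n+1)\theta^2+q\Big]d\pi .$$
Now use (14) and $|Y|^2=|T|^2+2\theta\tau+n\theta^2$. With $d=\frac2{15}-\frac4N$,
$$\int\mathcal E\,d\pi\ge\int\Big[d|T|^2+\tau^2-2\big(m+1+\tfrac4N\big)\theta\tau+(m^2+m-n-2)\theta^2\Big]d\pi .$$

The assumption $p\le p_n$ means $m\ge9n+42$. Hence $dm\ge\frac65n+\frac85$, and so $dm^2/n>m+n+12$. It follows that
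$$\Big(1+\frac dn\Big)(m^2+m-n-2)>m^2+2m+10>\Big(m+1+\frac4N\Big)^2 .$$
Since $|T|^2\ge\tau^2/n$, the last integrand is a positive definite quadratic form in $(T,\theta)$. Identity (15) and Young's inequality now give (10).

If $\epsilon=0$, then $\theta=0$ and $\xi$ is constant, hence zero. This forces $\chi=0$, a contradiction. ∎

## 7. Proof of Theorem 2

**Step 1: regular domains.** We show that for $p\le p_n$ there is exactly one admissible solution. Ground states exist, and they are admissible by Proposition 3.

Let $p$ range over a compact subinterval of $(1,p_n]$. The a priori bound of Gidas and Spruck [GS], and the lower bound $\|u\|_\infty^{p-1}\ge\lambda_1(\Omega)+\lambda$, make the set of solutions compact in $C^2(\overline\Omega)$.

Admissibility is a closed condition. By Proposition 7 and the implicit function theorem, each admissible solution continues uniquely to nearby exponents. The continued solutions are admissible, because $\mu_2>p$ is an open condition and, by (F2), so is $D^2U>0$. The number of admissible solutions is therefore constant on $(1,p_n]$.

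This number is one for $p$ near $1$, by the following argument from [L, DGP]. As $p\to1$, the quantity $\|u\|_\infty^{p-1}$ stays bounded. Otherwise blow-up would give a positive solution of $-\Delta v=v$ in $\mathbb R^n$ or a half-space, which is impossible because these sets contain arbitrarily large balls.

It follows that $u/\|u\|_\infty$ tends to the first eigenfunction $\varphi_1$, and that $u^{p-1}\to\lambda_1+\lambda$ boundedly and pointwise. The normalized difference of two distinct solutions would then subconverge in $C^1(\overline\Omega)$ to $\pm\varphi_1$. But this difference changes sign, since $\int u\tilde u\,(u^{p-1}-\tilde u^{p-1})=0$. This contradicts Hopf's lemma.

**Step 2: a nondegenerate ground state in any convex domain.** Exhaust $\Omega$ by regular domains $\Omega_j$, with ground states $u_j$. A subsequence converges in $H^1_0(\Omega)$, and locally smoothly, to a ground state $u$ of $\Omega$. The estimate of Proposition 6 passes to the limit.

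Suppose that $u$ is degenerate, that is, $\mu_2(u)=p$. By the min–max principle, $\mu_2(u_j)\to p$. Normalize the corresponding eigenfunctions by $\int u_j^{p-1}\chi_j^2=1$. A subsequence converges weakly in $H^1_0(\Omega)$ to some $\chi\ne0$.

By (10), there are constant vectors $a_j$ such that $\theta_j\to0$ and $\xi_j-a_j\to0$ in $L^2_{\rm loc}$. The derivatives $\partial_iu$ are linearly independent, so the $a_j$ are bounded. Hence $\chi=e\cdot\nabla u$ for some $e\ne0$.

This is impossible. Since $\chi\in H^1_0$, its extension by zero is continuous on almost every line parallel to $e$. At the point $x$ where such a line enters $\Omega$, we thus have $u(x+te)=o(t)$. On the other hand, apply Alexandrov's theorem to the convex function that describes these entry points. For almost every line it provides an interior ball at $x$ which the line enters transversally. Hopf's lemma then gives $u(x+te)\ge ct$ for small $t>0$. Therefore $u$ is nondegenerate.

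**Step 3: uniqueness.** Let $\mathcal G$ be the compact set of positive minimizers for $S$ with unit $L^{p+1}$ norm. By Step 2, $v=u/\|u\|_{p+1}$ is isolated in $\mathcal G$. Suppose that $\mathcal G\setminus\{v\}$ is nonempty, and let $2\delta>0$ be its $L^{p+1}$ distance from $v$. Minimize $Q$ over
$$\big\{g\in H^1_0(\Omega_j):\ \|g\|_{p+1}=1,\ \big\||g|-v\big\|_{p+1}\ge\delta\big\}.$$
For large $j$ there are minimizers $v_j\ge0$, and $Q(v_j)\to S$. Their limit points lie in $\mathcal G\setminus\{v\}$, so the last constraint is eventually inactive. Thus $v_j$ is a local minimizer of the quotient on $\Omega_j$.

A multiple of $v_j$ therefore solves (LE) on $\Omega_j$ and has $\mu_2\ge p$. The ratio of its energy to the ground state energy of $\Omega_j$ tends to one, so it is admissible by Proposition 3. It differs from $u_j$ for large $j$, which contradicts Step 1. Hence $\mathcal G=\{v\}$. ∎

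## References

- [ALL] O. Alvarez, J.-M. Lasry, P.-L. Lions, J. Math. Pures Appl. 76 (1997).
- [BCDT] D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, *Uniqueness of positive solutions of the planar Lane–Emden equation on bounded convex domains*, arXiv:2612.01713.
- [BE] D. Bakry, M. Émery, *Diffusions hypercontractives*, Séminaire de Probabilités XIX (1985).
- [C] X. Cabré, Discrete Contin. Dyn. Syst. 20 (2008).
- [CLPZZ] H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, *Uniqueness of positive solutions of the Lane–Emden equation in smooth convex planar domains*, arXiv:2611.39692.
- [D] E. N. Dancer, J. Differential Equations 74 (1988).
- [DGIP] F. De Marchis, M. Grossi, I. Ianni, F. Pacella, J. Math. Pures Appl. 128 (2019).
- [DGP] L. Damascelli, M. Grossi, F. Pacella, Ann. Inst. H. Poincaré Anal. Non Linéaire 16 (1999).
- [DW] W. Dai, L. Wu, arXiv:2208.00645.
- [FMW] M. Fradelizi, M. Madiman, L. Wang, in *High Dimensional Probability VII* (2016).
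- [G] M. Grossi, Adv. Differential Equations 5 (2000).
- [GMS] M. Gallo, S. Mosconi, M. Squassina, *Power law convergence and concavity for the Logarithmic Schrödinger equation*, arXiv:2411.01614.
- [GNN] B. Gidas, W.-M. Ni, L. Nirenberg, Comm. Math. Phys. 68 (1979).
- [Gr] P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (1985).
- [GS] B. Gidas, J. Spruck, Comm. Partial Differential Equations 6 (1981).
- [K] B. Kawohl, *Rearrangements and Convexity of Level Sets in PDE* (1985).
- [KL] N. Korevaar, J. Lewis, Arch. Rational Mech. Anal. 97 (1987).
- [Ko] N. Korevaar, Indiana Univ. Math. J. 32 (1983).
- [KS] N. Kamburov, B. Sirakov, arXiv:1802.00843.
- [Kw] M. K. Kwong, Arch. Rational Mech. Anal. 105 (1989).
- [L] C.-S. Lin, Manuscripta Math. 84 (1994).
- [LV] K.-A. Lee, J. L. Vázquez, Adv. Math. 219 (2008).
- [V] J. L. Vázquez, Appl. Math. Optim. 12 (1984).
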